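\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AZ}{\mathcal{A}_{\ZZ}}
\newcommand{\KZ}{K_{\ZZ}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\Ui}{U^{\imath}}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\flip}{flip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Existence of combinatorial $K$-matrices]{Existence of combinatorial $K$-matrices for Kirillov--Reshetikhin crystals}
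\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quasi-split quantum symmetric pairs of every affine type, we show that the $K$-matrix on a Kirillov--Reshetikhin module with a polarized crystal pseudobase becomes a signed permutation at $q=0$. The resulting bijections solve the set-theoretical reflection equation.
\end{abstract}

\maketitle

\section{Introduction}

Kirillov--Reshetikhin (KR) modules $W^{r,s}$ of a quantum affine algebra $U_q'(\g)$ give rise to solvable lattice models. At $q=0$ their $R$-matrices degenerate to bijections between tensor products of KR crystals $B^{r,s}$. These combinatorial $R$-matrices underlie one-dimensional sums and box-ball systems. The crystal $B^{r,1}$ exists in all types~\cite{K02}. The polarization criterion of~\cite{KKMMNN92} has produced $B^{r,s}$ in the nonexceptional types~\cite{OS08}, in types $G_2^{(1)}$ and $D_4^{(3)}$~\cite{Naoi18}, for multiplicity free nodes~\cite{BS}, and for near adjoint nodes~\cite{NS}.

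A model with a boundary also needs a $K$-matrix, which is a solution of the reflection equation. Such matrices arise as intertwiners for the coideal subalgebra $\Ui$ of a quantum symmetric pair~\cite{BK19,BW18,Kolb14}. Appel and Vlaar proved that they exist on simple finite-dimensional modules and are rational in the spectral parameter~\cite{AV22,AV}. Much less is known about their limit at $q=0$. In type $A_n^{(1)}$, set-theoretical solutions of the reflection equation were constructed in~\cite{KOY05,KO19}. Kusano, Okado, and Watanabe~\cite{KOW} built $K$-matrices on KR modules by fusion. Using the $\imath$crystals of~\cite{Wat}, they showed that the limit is a bijection for the crystals $B^{1,s}$ of type $A_n^{(1)}$ and all quasi-split Satake diagrams. To our knowledge, the existence of this \emph{combinatorial $K$-matrix} has remained open for general nodes and types.

We prove that it exists for every affine type, every quasi-split Satake diagram, and every KR crystal listed above (Theorem~\ref{thm:main}). Along the way we show, for all KR modules, that the $K$-matrix can degenerate only at a root of unity times a rational power of $q$ (Theorem~\ref{thm:poles}).

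Our method is the one that Biswal and Scrimshaw~\cite{BS}, following~\cite{KKMMNN92}, used to construct crystals: fusion provides an integral form with a polarization, and at $q=0$ an integral vector of norm one is a basis vector up to sign. We apply this to the columns of the $K$-matrix. To know that they have norm one, we have to locate the zeros of its determinant. Fusion reduces that question to modules whose nonzero weights are multiplicity free, where we answer it by computing the determinant of an affine translation in two ways.

The theorem supplies the boundary map and boundary energy needed to set up box-ball systems with a reflecting end~\cite{KOY05} in all affine types. It does not give an explicit rule for the bijection, and we do not treat Satake diagrams with black nodes. For the remaining KR modules of types $E_{7,8}^{(1)}$, $F_4^{(1)}$, and $E_6^{(2)}$, it applies once the criterion of~\cite{KKMMNN92} is verified.

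Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:existence} contains the two theorems and their proofs.

\section{Background}
\label{sec:background}

Let $\g$ be an affine Kac--Moody algebra with index set $I$, Cartan matrix $(A_{ij})$, simple roots $\alpha_i$, simple coroots $h_i$, and null root $\delta$. We write $(\alpha_i,\alpha_j)=s_iA_{ij}$ with coprime positive integers $s_i$, and $\hgt$ for the height on the root lattice. Put $\kk=\QQ(q)$, $q_i=q^{s_i}$, and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. In an algebraic closure $\kb$ we consider the group
\[
\Gamma=\{\gamma\in\kb^{\times}\mid \gamma^N\in q^{\ZZ}\text{ for some }N\geq1\}.
\]

\subsection{Quantum groups}

Let $U=U_q'(\g)$, with generators $e_i,f_i,q^h$ and $K_i=q^{s_ih_i}$. The coproduct is
\[
\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+K_i\otimes f_i.
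\]
Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. All our modules are finite-dimensional and integrable, with weights (taken modulo $\delta$) in one coset of the root lattice. The weights have level zero: $\sum_i a_i^\vee\inner{h_i}{\mu}=0$ for fixed integers $a_i^\vee>0$.

For a module $V$, let $V_z$ be the module on which $e_i$ and $f_i$ act by $ze_i$ and $z^{-1}f_i$ for all $i\in I$. Up to isomorphism, this is the usual twist of $e_0,f_0$ by a power of $z$.

The universal $R$-matrix gives homomorphisms $\mcR_{V,W}(x/y)\colon V_x\otimes W_y\to W_y\otimes V_x$, which are power series in $x/y$. They are natural in $V$ and $W$ and satisfy the hexagon identities up to constants. Explicitly, $\mcR_{V,W}$ is composed of the flip, a diagonal matrix with entries in $q^{\ZZ}$, and the quasi $R$-matrix $\Theta=\sum_\beta\Theta_\beta$. Here $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$, $\Theta_0=1$, and
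\begin{equation}
\label{eq:theta}
[f_i\otimes1,\Theta_\beta]=\Theta_{\beta-\alpha_i}(K_i^{\pm1}\otimes f_i)-(K_i^{\mp1}\otimes f_i)\Theta_{\beta-\alpha_i},
\end{equation}
with signs depending only on conventions~\cite[Ch.~4]{Lus93}.

\subsection{Kirillov--Reshetikhin modules and small modules}

Let $\mcC$ be the class of subquotients, over $\kb$, of tensor products of modules $W^{r,1}_\gamma$, where $\gamma\in\Gamma$ and $W^{r,1}$ is a fundamental module of~\cite{K02}. By the fusion construction, every $W^{r,s}$ is absolutely simple and lies in $\mcC$.

\begin{table}[h]
\[
\begin{array}{ccccccc}
\toprule
\g & A_n^{(1)} & B_n^{(1)},D_{n+1}^{(2)} & C_n^{(1)},A_{2n-1}^{(2)} & D_n^{(1)} & E_6^{(1)} & E_7^{(1)}\\
r & \text{all} & n & 1 & 1,n-1,n & 1,6 & 7\\
\midrule
\g & A_{2n}^{(2)} & G_2^{(1)} & D_4^{(3)} & F_4^{(1)} & E_6^{(2)} & E_8^{(1)}\\
\dim & 2n+1 & 7 & 8 & 26 & 27 & 249\\
\bottomrule
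\end{array}
\]
\caption{The small fundamental modules, given by node (Bourbaki labeling) or by dimension.}
\label{table:small}
\end{table}

We call the fundamental modules in Table~\ref{table:small} \emph{small}. Those in the upper half are minuscule: $|\inner{h_i}{\mu}|\leq1$ for all weights $\mu$ and all $i\in I$. The types in the lower half have no nontrivial diagram automorphism, and the nonzero weights of their small modules are the shortest roots. For such a weight, $|\inner{h_i}{\mu}|\leq1$ unless $\mu=\pm\alpha_i$, and $\inner{h_j}{\mu}$ is odd for some $j$.

In both halves the nonzero weights are extremal and of multiplicity one. The global basis~\cite{K02} provides vectors $v_\mu$ of these weights with
\begin{equation}
\label{eq:extremal}
f_i^{(n)}v_\mu=v_{\mu-n\alpha_i},\qquad e_i^{(n)}v_{\mu-n\alpha_i}=v_\mu\qquad\text{if }n=\inner{h_i}{\mu}\geq0.
\end{equation}
The following facts are part of the known Dorey rules and denominator formulas.

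\begin{proposition}[{\cite{AK97,KKK15,Oh15,OhS19}}]
\label{prop:small}
Every fundamental module is a subquotient of a tensor product of modules $V_\gamma$ with $V$ small and $\gamma\in\Gamma$. If $V,W$ are small and $\xi\in\kb^\times\setminus\Gamma$, then $V_\xi\otimes W$ is simple.
\end{proposition}

\subsection{Polarizations and crystal pseudobases}

Let $\AZ=\{f/g\mid f,g\in\ZZ[q],\ g(0)=1\}$ and $\KZ=\AZ[q^{-1}]$. The ring $\KZ$ is a localization of $\ZZ[q]$, hence factorial. Its units are the elements of $\pm q^{\ZZ}(1+q\AZ)$, and they include $q_i-q_i^{-1}$ and all $[n]_i\neq0$.

Let $*$ be the anti-involution of $U$ that fixes each $q^h$ and satisfies $e_i^*=q_i^{-1}K_i^{-1}f_i$ and $f_i^*=q_i^{-1}K_ie_i$. It commutes with $\Delta$. A \emph{prepolarization} is a symmetric bilinear form with $(xv,w)=(v,x^*w)$ for all $x\in U$.

We say that an absolutely simple module $V\in\mcC$, defined over $\kk$, is \emph{well polarized} if it has a prepolarization and a basis $(v_b)_{b\in B}$ of weight vectors such that
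\begin{enumerate}
\item[(i)] the matrices of all $e_i,f_i$ have entries in $\KZ$, and
\item[(ii)] $(v_b,v_{b'})\in\delta_{bb'}+q\AZ$.
\end{enumerate}

The criterion~\cite[Props.~2.6.1 and 2.6.2]{KKMMNN92} (see also~\cite[Prop.~2.1]{BS}) starts from a $\KZ$-form $V_{\KZ}$ on which the prepolarization is $\KZ$-valued. It yields a crystal pseudobase consisting of the norm one vectors at $q=0$. Lift one weight vector of each sign pair to $V_{\KZ}$. The lifts satisfy (ii), so their Gram matrix is invertible over $\AZ$. They therefore span $V_{\KZ}$, and (i) holds.

Thus all KR modules treated in~\cite{BS,KKMMNN92,Naoi18,NS,OS08} are well polarized, with $B=B^{r,s}$. So are all fundamental modules, whose global bases are almost orthonormal~\cite{BN04}.

\subsection{Quantum symmetric pairs}

A quasi-split Satake diagram is a diagram automorphism $\tau$ with $\tau^2=1$. Fix $\tau$ and integers $m_i,n_i$ such that
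\begin{itemize}
\item $m_i+m_{\tau i}=-A_{i,\tau i}$, and $m_i=0$ if $A_{i,\tau i}=0$;
\item $n_i=0$ unless $\tau i=i$ and $A_{ji}$ is even for every $j$ fixed by $\tau$.
\end{itemize}
Put $\varsigma_i=q_i^{m_i}$. The algebra $\Ui\subseteq U$ is generated by the $q^{\pm(h_i-h_{\tau i})}$ and
\[
b_i=f_i+\varsigma_iK_ie_{\tau i}+[n_i]_iK_i\qquad(i\in I).
\]
Direct computation gives $\Delta(\Ui)\subseteq U\otimes\Ui$ and $b_i^*=\varsigma_iq_i^{A_{i,\tau i}-1}K_iK_{\tau i}^{-1}b_{\tau i}$. Hence $\Ui$ is stable under $*$.

\begin{proposition}[{\cite[Thm.~6.10]{BK19}; \cite{AV22} for all Cartan matrices}]
\label{prop:quasiK}
Let $b_i'=f_i+\varsigma_{\tau i}e_{\tau i}K_i^{-1}+[n_i]_iK_i^{-1}$, so that $b_i$ is the image of $b_i'$ under the bar involution. There is a formal sum $\Upsilon=\sum_{\beta=\tau\beta}\Upsilon_\beta$ with $\Upsilon_\beta\in U^+_\beta$ and $\Upsilon_0=1$ such that $b_i'\Upsilon=\Upsilon b_i$ for all $i\in I$.
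\end{proposition}

Let $\psi$ be the involution of $U$ given by $e_i\leftrightarrow f_{\tau i}$ and $q^h\mapsto q^{-\tau h}$, and let $V^\psi$ be the twist of $V$ by $\psi$. Then $(V_z)^\psi=V^\psi_{1/z}$, and the flip identifies $(V\otimes W)^\psi$ with $W^\psi\otimes V^\psi$.

If $V$ is small, then $V^\psi\cong W_\gamma$ for a small $W$ and some $\gamma$, since it is simple with the same extremal weights as $W$~\cite[Thm.~5.17]{K02}. Following~\eqref{eq:extremal} along a translation of the affine Weyl group shows that $\gamma$ is a root of unity. So $\mcC$ is stable under $\psi$. As $\psi$ commutes with $*$, if $V$ is well polarized then so is $V^\psi$, with the same form and basis. We write $B^\psi$ for its index set.

Let $D$ act on $V_\mu$ by $q^{(\mu,\tau\mu)/2+\ell(\mu)+c}$, where $\ell$ is linear with $\ell(\alpha_i)=s_i(m_{\tau i}-m_i)/2$. Note that $\ell(\delta)=0$. Then $D(\mu+\alpha_i)=\varsigma_i^{-1}q^{(\alpha_{\tau i},\mu)}D(\mu)$. We can therefore choose the constant $c$ so that $D$ has entries in $q^{\ZZ}$, and we obtain $Db_i'D^{-1}=\psi(b_i)$. Hence
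\[
\mcK_V(z)=D\sum_\beta z^{\hgt\beta}\,\Upsilon_\beta\colon V_z\longrightarrow V^\psi_{1/z}
\]
is a $\Ui$-homomorphism with coefficients in formal power series. This is the \emph{$K$-matrix} of~\cite{AV}. By its form, it preserves every $U$-submodule of $V$.

\section{Existence of combinatorial $K$-matrices}
\label{sec:existence}

Call a matrix \emph{signed monomial} if each row and each column has exactly one nonzero entry, and this entry lies in $\pm z^{\ZZ}$. Our goal is the following.

\begin{theorem}
\label{thm:main}
Let $\g$ be of any affine type and $\Ui$ as above. Let $V$ and $W$ be well polarized modules, for instance KR modules satisfying the criterion of~\cite{KKMMNN92}.
\begin{enumerate}
\item The $K$-matrix of $V$ has a scalar multiple $K_V(z)$ with entries in $\AZ[z]$ that is signed monomial at $q=0$. That is,
\[
K_V(z)v_b\equiv\pm z^{E(b)}v_{\rho(b)}\pmod q
\]
for a bijection $\rho\colon B\to B^\psi$ and a function $E\colon B\to\ZZ$. The map $\rho$ is unique, and $E$ is unique up to an additive constant. Likewise, $\mcR_{V,W}(z)$ has a scalar multiple $R_{V,W}(z)$ over $\AZ[z]$ that is signed monomial at $q=0$.
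\item Let $\overline K$ and $\overline R$ be these reductions with the signs erased. Normalize $R_{W^\psi,V^\psi}$ and $R_{W,V^\psi}$ to be the conjugates of $R_{V,W}$ and $R_{V,W^\psi}$ by the flip. Then
\begin{multline}
\label{eq:RE}
\overline R_{W^\psi,V^\psi}(x/y)\,\bigl(1\otimes\overline K_V(x)\bigr)\,\overline R_{V,W^\psi}(xy)\,\bigl(1\otimes\overline K_W(y)\bigr)\\
=\bigl(1\otimes\overline K_W(y)\bigr)\,\overline R_{W,V^\psi}(xy)\,\bigl(1\otimes\overline K_V(x)\bigr)\,\overline R_{V,W}(x/y).
\end{multline}
\end{enumerate}
\end{theorem}

The map $R_{V,W}$ is $U$-linear and preserves the crystal lattices, so $\overline R_{V,W}(1)$ is an isomorphism of crystals. It is the combinatorial $R$-matrix. At $x=y=1$, Equation~\eqref{eq:RE} is thus the set-theoretical reflection equation for the maps $\rho$.

We call a square matrix over $\kb((z))$ \emph{tame} if it is a nonzero scalar multiple of a rational matrix that is regular and invertible at every $\xi\in\kb^\times\setminus\Gamma$. Equivalently, it has a nonzero multiple with coprime polynomial entries, and that multiple is invertible at all such $\xi$.

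\begin{theorem}
\label{thm:poles}
For all $M,M'\in\mcC$, the matrices $\mcK_M(z)$ and $\mcR_{M,M'}(z)$ are tame.
\end{theorem}

We prove Theorem~\ref{thm:poles} in Sections~\ref{sec:generic}--\ref{sec:fusion} and deduce Theorem~\ref{thm:main} in Sections~\ref{sec:integrality}--\ref{sec:proof}.

\subsection{Generic simplicity}
\label{sec:generic}

For a subspace $N$ spanned by weight vectors, let $\sigma(N)$ be the sum of its weights, counted with multiplicity.

\begin{lemma}
\label{lemma:slope}
If $e_iN\subseteq N$, then $\inner{h_i}{\sigma(N)}\geq0$, and equality implies $f_iN\subseteq N$. The same holds with $e_i$ and $f_i$ exchanged and the inequality reversed.
\end{lemma}

\begin{proof}
Let $N(n)$ be the $n$-eigenspace of $h_i$ in $N$. For $n\geq0$ the map $e_i^n\colon N(-n)\to N(n)$ is injective, which gives the inequality. If equality holds, all these maps are bijective. For $v\in N(-n)$ we can then find $u\in N(-n-2)$ with $e_i^{n+1}(v-e_iu)=0$, which means $f_i(v-e_iu)=0$. By descending induction on $n$, the space $N$ is a sum of complete $i$-strings.
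\end{proof}

An element $\lambda\in\bigoplus_i\QQ h_i$ grades each module, and $U$ itself, by $\deg\mu=\inner{\lambda}{\mu}$. For any subspace $N$, let $\gr N$ be the span of the top degree components of its vectors. Then $\dim\gr N=\dim N$. If $x\in U$ preserves $N$, then the top degree component of $x$ preserves $\gr N$.

The next lemma is known (see~\cite{AV,HJ12}), and we include a short proof.

\begin{lemma}
\label{lemma:generic}
Let $V,W$ be absolutely simple $U$-modules over an extension field of $\kk$. For transcendental $a$, and for all but finitely many nonzero values of $a$, the module $V_a$ is absolutely simple over $\Ui$ and $V_a\otimes W$ is absolutely simple over $U$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Let $N\subseteq V$ be stable under all $f_i$. For generic $\lambda$, the space $\gr N$ is spanned by weight vectors and is stable under all $f_i$. So $\inner{h_i}{\sigma(\gr N)}\leq0$ for all $i$, and level zero forces equality. By Lemma~\ref{lemma:slope}, $\gr N$ is a $U$-submodule, so $N$ is $0$ or $V$. By Burnside's theorem the $f_i$ generate $\End V$. Similarly the $e_i$ generate $\End W$.

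The action of $ab_i$ on $V_a$ is polynomial in $a$ and equals $f_i$ at $a=0$. The actions of $af_i$ and $e_i$ on $V_a\otimes W$ are polynomial in $a$ and equal $f_i\otimes1$ and $1\otimes e_i$ at $a=0$. Generating the full matrix algebra is a Zariski open condition.
\end{proof}

Thus for absolutely simple $V$ and $W$, the intertwiners $\mcK_V(z)$ and $\mcR_{V,W}(z)$ are unique up to scalars. They solve linear systems with rational coefficients, so they are proportional to rational matrices.

\subsection{Rank one operators on small modules}

Let $V$ be small, and let $V'$ be the span of the vectors $v_\mu$ with $\mu\neq0$. Let $J=\{i,\tau i\}$ be a $\tau$-orbit with $J\neq I$. Write $r_J$ for the longest element of its Weyl group, and put $Q_J^+=\sum_{j\in J}\ZZ_{\geq0}\alpha_j$. Set
\[
H(x)=\begin{pmatrix}x-x^{-1}&1\\1&0\end{pmatrix},
\]
which has eigenvalues $x$ and $-x^{-1}$. The operators below are elementary versions of the relative braid group operators of~\cite{WZ23}.

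\begin{lemma}
\label{lemma:rank_one}
Some element of $\Ui$ acts on every $V_\xi$ as the projection onto $V'$ along the zero weight space. There is also $T_J\in\Ui$ that preserves $V'$ and acts on it as follows when $\xi=1$.
\begin{enumerate}
\item If $r_J\mu=\mu$, then $T_Jv_\mu\in\pm q^{\ZZ}v_\mu$.
\item The other weights form ordered pairs $(\mu,r_J\mu)$. On $(v_\mu,v_{r_J\mu})$ the operator $T_J$ acts by $H(x)$ with $x\in q^{\ZZ}$, and $x=1$ unless $\mu-r_J\mu\in Q_J^+$.
\end{enumerate}
For general $\xi$, the coefficient of $v_\nu$ in $T_Jv_\mu$ is multiplied by $\xi^{\hgt(\nu-\mu)}$, where $\nu-\mu$ is written in terms of the roots $\alpha_j$, $j\in J$.
\end{lemma}

\begin{proof}
We use only generators indexed by $J$. Since $J\neq I$, their actions on $V_\xi$ and on $V$ are conjugate by a diagonal matrix of powers of $\xi$. This gives the last assertion and lets us take $\xi=1$. We go through the three values of $A_{i,\tau i}$, using~\eqref{eq:extremal}.

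\emph{Case $A_{i,\tau i}=2$.} Here $\varsigma_i=q_i^{-1}$. On an $i$-string of dimension $1$, the element $b_i$ acts by $[n_i]_i$. On a string of dimension $2$ it acts by $H(q_i^{n_i})+q_i^{-1}[n_i]_i$, with eigenvalues $[n_i\pm1]_i$.

A string of dimension $3$ occurs only if $\alpha_i$ is a weight in the lower half of Table~\ref{table:small}. Then some $A_{ji}$ is odd, so $n_i=0$. On this string $b_i$ has eigenvalues $0,\pm[2]_i$, and $b_i^2/[2]_i$ acts on $(v_{\alpha_i},v_{-\alpha_i})$ by $H(q_i)+q_i^{-1}$.

It follows that the projection $p_i$ onto the weights with $\inner{h_i}{\mu}$ odd is a polynomial in $b_i$. We take $T_J=b_i-q_i^{-1}[n_i]_i$ on the image of $p_i$. On its kernel we take $T_J=b_i^2/[2]_i-q_i^{-1}$ if $n_i=0$, and $T_J=1$ otherwise.

In the lower half of the table, $1-\prod_i(1-p_i)$ is the projection onto $V'$. In the upper half $V'=V$.

In the two remaining cases $V$ is minuscule. Put $j=\tau i$, and label a weight $\mu$ by $(\inner{h_i}{\mu},\inner{h_j}{\mu})$. We may define $T_J$ separately for each value of $d=\inner{h_i-h_j}{\mu}$, because the corresponding projections are polynomials in $q^{h_i-h_j}$.

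\emph{Case $A_{i,\tau i}=0$.} Take $T_J=b_i^d/[d]_i!$ for $d>0$ and $T_J=b_j^{-d}/[-d]_i!$ for $d<0$. These send $v_\mu$ to $v_{r_J\mu}$. For $d=0$ take $T_J=b_jb_i-q_i^{-1}$. This acts by $-q_i^{-1}$ on weights of type $(0,0)$, and by $H(q_i)$ on a pair of types $(1,1),(-1,-1)$.

\emph{Case $A_{i,\tau i}=-1$.} Now $\varsigma_i\varsigma_j=q_i$. The weights with $d=0,\pm2$ are fixed by $r_J$, and there we take $T_J=1$. For $d=1$, let $v,v',v''$ be the vectors of types $(1,0),(-1,1),(0,-1)$ in a three-dimensional constituent. Then
\[
b_iv=v',\qquad b_iv''=\varsigma_j^{-1}v',\qquad b_jv'=\varsigma_jv+v''.
\]
So $T_J=b_jb_i-\varsigma_j^{-1}$ acts on $(v,v'')$ by $H(\varsigma_j)$. For $d=-1$, exchange $i$ and $j$.
\end{proof}

\subsection{Simplicity of small modules}

\begin{proposition}
\label{prop:simple}
If $V$ is small and $\xi\in\kb^\times\setminus\Gamma$, then $V_\xi$ is a simple $\Ui$-module.
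\end{proposition}

\begin{proof}
Suppose first that $I$ is a single $\tau$-orbit. Then $\g=A_1^{(1)}$ and $\dim V=2$. The element $q^{h_0-h_1}$ separates the two weight vectors. The elements $b_0$ and $b_1$ send them to each other with coefficients of the form $\xi^{-1}+q^m\xi$, which are nonzero. So $V_\xi$ is simple.

Otherwise, fix a $\tau$-orbit $J_0$ and put $I'=I\setminus J_0$. Choose a $\tau$-invariant element $\lambda=\sum_{i\in I'}c_ih_i$ with $\inner{\lambda}{\alpha_i}>0$ for $i\in I'$. All $c_i$ are positive because $I'$ is of finite type. Also $\inner{\lambda}{\alpha_j}<0$ for $j\in J_0$, because $\inner{\lambda}{\delta}=0$. Taking $\lambda$ generic, we may assume that $\lambda$ and the $h_i-h_{\tau i}$ together separate the weights of $V$. After scaling $\lambda$, the affine Weyl group contains the translation $t$ that acts on level zero affine weights by $t(\mu)=\mu-\inner{\lambda}{\mu}\delta$.

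Let $N\subseteq V_\xi$ be a $\Ui$-submodule. Then $\gr N$ is spanned by weight vectors. Put $\sigma=\sigma(\gr N)$ and $N'=N\cap V'$. By Lemma~\ref{lemma:rank_one}, $N=N'\oplus(N\cap V_0)$, where $V_0$ is the zero weight space.

We claim that $\inner{\lambda}{\sigma}=0$. Since $t$ commutes with $\tau$, we can write $t=r_{J_1}\cdots r_{J_m}$ for $\tau$-orbits $J_p$, with the lengths adding~\cite[Appendix]{Lus03}. Put $T=T_{J_1}\cdots T_{J_m}$. Each factor preserves $N'$ and has all its eigenvalues in $\Gamma$. Hence
\begin{equation}
\label{eq:det1}
\det(T|_{N'})\in\Gamma.
\end{equation}

On the other hand, expand $Tv_\mu$ using Lemma~\ref{lemma:rank_one}. The terms have weights
\[
\mu+\sum_{p=1}^m r_{J_1}\cdots r_{J_{p-1}}\beta_p,\qquad \beta_p\in Q^+_{J_p}.
\]
For $j\in J_p$, the root $\beta=r_{J_1}\cdots r_{J_{p-1}}\alpha_j$ is positive while $t^{-1}\beta=\beta+\inner{\lambda}{\beta}\delta$ is negative. So $\inner{\lambda}{\beta}<0$. Therefore every term has smaller degree than $v_\mu$, except the one with all $\beta_p=0$. In that term the exponents of $\xi$ add up to the height of $t(\mu)-\mu$. We obtain
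\[
Tv_\mu\in\pm q^{\ZZ}\,\xi^{-\inner{\lambda}{\mu}\hgt\delta}\,v_\mu+(\text{terms of smaller degree}).
\]
Computing the determinant on $\gr N'$ gives
\begin{equation}
\label{eq:det2}
\det(T|_{N'})\in\Gamma\cdot\xi^{-\inner{\lambda}{\sigma}\hgt\delta}.
\end{equation}
No nonzero power of $\xi$ lies in $\Gamma$, so~\eqref{eq:det1} and~\eqref{eq:det2} prove the claim.

The top degree component of $b_i$ is $\varsigma_iK_ie_{\tau i}$ for $i\in I'$, and it is $f_i$ for $i\in J_0$. So $\gr N$ is stable under $e_i$ for $i\in I'$ and under $f_j$ for $j\in J_0$. By Lemma~\ref{lemma:slope}, $\inner{h_i}{\sigma}\geq0$ for $i\in I'$. The claim and $c_i>0$ make these equalities. Likewise $\inner{h_j}{\sigma}\leq0$ for $j\in J_0$, and level zero makes these equalities too. By Lemma~\ref{lemma:slope} again, $\gr N$ is a $U$-submodule. Hence $N$ is $0$ or $V$.
\end{proof}

\subsection{The fusion construction}
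\label{sec:fusion}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Tameness is preserved by products, by tensoring with an identity matrix, and by the substitutions $z\mapsto\gamma z^m$ with $\gamma\in\Gamma$ and $m\geq1$. It also passes to the diagonal blocks of a block triangular matrix.

Let $V$ be small, and let $P(z)$ be a multiple of $\mcK_V(z)$ with coprime polynomial entries. For $\xi\in\kb^\times\setminus\Gamma$, the map $P(\xi)$ is a nonzero $\Ui$-homomorphism out of $V_\xi$. It is invertible by Proposition~\ref{prop:simple}, so $\mcK_V$ is tame. The same argument with Proposition~\ref{prop:small} shows that $\mcR_{V,W}$ is tame for small $V,W$. By the hexagon identities, naturality, and Proposition~\ref{prop:small}, all $\mcR_{M,M'}$ with $M,M'\in\mcC$ are tame.

Now let $M=V^1_{a_1}\otimes\cdots\otimes V^m_{a_m}$ with each $V^p$ small, and write $M=V^1_{a_1}\otimes M'$. Following the fusion procedure of~\cite{KOW}, define $\Xi_M=\mcK_M$ for $m=1$, and recursively
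\[
\Xi_M(z)=\flip\circ\bigl(1\otimes\mcK_{V^1}(a_1z)\bigr)\circ\mcR_{V^1,(M')^\psi}(a_1z^2)\circ\bigl(1\otimes\Xi_{M'}(z)\bigr).
\]
Since $\Delta(\Ui)\subseteq U\otimes\Ui$, this is a $\Ui$-homomorphism $M_z\to M^\psi_{1/z}$. It is tame when all $a_p\in\Gamma$.

The matrix $\Xi_M^{-1}\mcK_M$ is a power series in $z$ whose coefficients are Laurent polynomials in the $a_p$. By Lemma~\ref{lemma:generic}, $M$ is simple for a Zariski dense set of $(a_p)$, and for these the matrix is scalar. It is therefore scalar for all $(a_p)$. So $\mcK_M$ is tame when all $a_p\in\Gamma$.

Finally, $\mcK_M$ preserves $U$-submodules and induces the $K$-matrix on each subquotient, up to a constant. By Proposition~\ref{prop:small}, this covers all of $\mcC$.
\end{proof}

\subsection{Integrality}
\label{sec:integrality}

Let $U^\pm_{\KZ}$ be the $\KZ$-algebras generated by the $e_i$ and by the $f_i$.

\begin{lemma}
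\label{lemma:integral}
We have $\Upsilon_\beta\in U^+_{\KZ}$ and $\Theta_\beta\in U^+_{\KZ}\otimes U^-_{\KZ}$ for all $\beta$.
\end{lemma}

\begin{proof}
For $x\in U^+$, write $(q_i-q_i^{-1})[f_i,x]=K_i^{-1}x_i''-K_ix_i'$ with $x_i',x_i''\in U^+$. Kashiwara's form on $U^+$ is determined by $(1,1)=1$ and $(e_iy,x)=(y,x_i')$, so it is $\KZ$-valued on $U^+_{\KZ}$. The global basis is a $\KZ$-basis of $U^+_{\KZ}$ whose Gram matrix is the identity modulo $q$~\cite{K91}. Hence $U^+_{\KZ}$ is its own dual lattice. It follows that for $x\in U^+_\beta$ with $\beta\neq0$,
\[
[f_i,x]\in K_iU^+_{\KZ}+K_i^{-1}U^+_{\KZ}\ \text{ for all }i\quad\Longrightarrow\quad x\in U^+_{\KZ}.
\]
By Proposition~\ref{prop:quasiK}, with $\beta'=\beta-\alpha_i-\alpha_{\tau i}$,
\[
[f_i,\Upsilon_\beta]=\varsigma_i\Upsilon_{\beta'}K_ie_{\tau i}-\varsigma_{\tau i}e_{\tau i}K_i^{-1}\Upsilon_{\beta'}+[n_i]_i\bigl(\Upsilon_{\beta-\alpha_i}K_i-K_i^{-1}\Upsilon_{\beta-\alpha_i}\bigr).
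\]
The claim for $\Upsilon$ follows by induction on $\hgt\beta$. For $\Theta$, expand the second tensor factor in a $\KZ$-basis of $U^-_{\KZ}$ and argue in the same way with~\eqref{eq:theta}.
\end{proof}

\subsection{A criterion for a monomial limit}

The next proposition is an analog for intertwiners of the criterion of~\cite{KKMMNN92}. Consider two $n$-dimensional $\kk$-vector spaces with symmetric forms and with bases satisfying (ii). For a matrix $P$ from the first to the second, let $P^*$ be its adjoint, where the forms are extended $\kk(z)$-bilinearly.

\begin{proposition}
\label{prop:criterion}
Let $\Phi(z)$ be a tame matrix over $\KZ[[z]]$ with $\Phi(0)$ invertible over $\KZ$. Suppose that $P(z^{-1})^*P(z)$ is scalar for the multiples $P$ of $\Phi$ with entries in $\kk(z)$. Then some multiple of $\Phi$ has entries in $\AZ[z]$ and is signed monomial at $q=0$.
\end{proposition}

\begin{proof}
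The ratios of the entries of $\Phi$ lie in $\kb(z)\cap\kk((z))=\kk(z)$. So we can choose $P=u\Phi$ with entries in the factorial ring $\KZ[z]$ and greatest common divisor $1$. Write $P(z^{-1})^*P(z)=s(z)$.

We first show that $\det P(0)$ is a unit of $\KZ$; this is a form of Fatou's lemma. Since $P\Phi^{-1}$ has entries in $\KZ[[z]]$, we have $u\in\KZ[[z]]$. The entries of $P$ are coprime in $\kk[z]$, so some $\KZ[z]$-linear combination of them is a nonzero constant $d\in\KZ$. Thus $uy=d$ with $y\in\KZ[[z]]$. A prime of $\KZ$ remains prime in $\KZ[[z]]$, and it cannot divide $u$ because it does not divide $P$. Cancelling the prime factors of $d$ from $y$ shows that $u$ is a unit. Hence so is $\det P(0)$.

Next let $\zeta$ be a root of unity. By (ii), the forms extend to Hermitian forms over $\mathbb{C}(q)$, with $q$ real, in which nonzero vectors have nonzero norm. The Hermitian adjoint of $P(\zeta)$ is $P(\zeta^{-1})^*$. As $P(\zeta)\neq0$, we get $s(\zeta)\neq0$, so $P(\zeta)$ is invertible. Together with tameness, this gives
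\[
\det P(z)=\det P(0)\prod_p(1-\gamma_pz),
\]
where each $\gamma_p\in\Gamma$ has nonzero $q$-adic valuation. Consequently one coefficient of the polynomial $\det P$ has strictly smaller valuation than all the others. Its leading term in $q$ is that of $\pm\det P(0)$ times the product of the $\gamma_p$ of negative valuation. The numerical coefficient of this term is a root of unity and an integer, so it is $\pm1$.

Multiply $P$ by a power of $q$ so that its entries lie in $\AZ[z]$ and its reduction $P_0$ at $q=0$ is nonzero. By (ii),
\[
P_0(z^{-1})^{\mathsf T}P_0(z)=s_0(z)\in\ZZ[z^{\pm1}].
\]
For each column of $P_0$, the constant term of $s_0$ is the sum of the squares of all integer coefficients in that column. This constant term is therefore positive, and $\det P_0\neq0$. By the previous paragraph $\det P_0=\pm z^m$ for some $m$. Hence $s_0^n=1$, and so $s_0=1$. Each column of $P_0$ then has a single nonzero coefficient, equal to $\pm1$. Since $\det P_0\neq0$, the matrix is signed monomial.
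\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By Lemma~\ref{lemma:integral} and (i), the matrix $\mcK_V(z)$ has entries in $\KZ[[z]]$. Its constant term $D$ is invertible over $\KZ$, and it is tame by Theorem~\ref{thm:poles}.

Let $P(z)$ be a multiple of $\mcK_V(z)$ with entries in $\kk(z)$. The prepolarization pairs $V_z$ with $V_{1/z}$, and $V^\psi_{1/z}$ with $V^\psi_z$, compatibly with $*$. Since $\Ui$ is stable under $*$, the adjoint of $P(z^{-1})\colon V_{1/z}\to V^\psi_z$ is a $\Ui$-homomorphism $V^\psi_{1/z}\to V_z$. By Lemma~\ref{lemma:generic}, $P(z^{-1})^*P(z)$ is scalar. Proposition~\ref{prop:criterion} now gives $K_V(z)$.

The same argument applies to $\mcR_{V,W}(z)$, using the product forms on $V\otimes W$ and $W\otimes V$. Two normalizations with signed monomial reductions differ by a scalar that reduces to some $\pm z^m$. This proves (1).

For (2), the stated normalizations are legitimate: twisting $R_{V,W}$ by $\psi$ and conjugating by the flip gives a $U$-homomorphism $W^\psi_{1/y}\otimes V^\psi_{1/x}\to V^\psi_{1/x}\otimes W^\psi_{1/y}$, and similarly for $R_{V,W^\psi}$.

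Consider the two sides of~\eqref{eq:RE} with $K,R$ in place of $\overline K,\overline R$. Both are invertible $\Ui$-homomorphisms
\[
V_x\otimes W_y\longrightarrow V^\psi_{1/x}\otimes W^\psi_{1/y}
\]
over $\kk(x,y)$. The source is $(V_{x/y}\otimes W)_y$, which is absolutely simple over $\Ui$ by two applications of Lemma~\ref{lemma:generic}. So the two sides differ by a scalar in $\kk(x,y)$. By our normalization their determinants agree up to sign. The scalar is thus a root of unity in $\kk(x,y)$, that is, $\pm1$.

Now set $q=0$. Erasing signs is compatible with products of signed monomial matrices, so we obtain~\eqref{eq:RE}. \qed

\begin{example}
Let $\g=A_1^{(1)}$, $\tau=1$, and $V=W^{1,1}$, and put $u_i=q^{n_i}-q^{-n_i}$. Solving the intertwining relations shows that the $K$-matrix is proportional to
\[
\begin{pmatrix}z^2-z^{-2}&u_0z+u_1z^{-1}\\u_1z+u_0z^{-1}&z^2-z^{-2}\end{pmatrix}.
\]
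The limit is the identity for $n_0=n_1=0$. For $n_0>n_1\geq0$ it is proportional to $\left(\begin{smallmatrix}0&z\\z^{-1}&0\end{smallmatrix}\right)$.

If we replace both $[n_i]_i$ by $(q-q^{-1})^{-1}\in\KZ$, then the coideal is still integral and stable under $*$. However, the $K$-matrix becomes $\left(\begin{smallmatrix}z-z^{-1}&1\\1&z-z^{-1}\end{smallmatrix}\right)$, which is not tame and has no monomial limit. So integrality and the polarization do not suffice without Theorem~\ref{thm:poles}.
\end{example}

\begin{thebibliography}{KKMMNN92}

\bibitem[AK97]{AK97} T.~Akasaka and M.~Kashiwara, Finite-dimensional representations of quantum affine algebras, \emph{Publ. Res. Inst. Math. Sci.} 33 (1997).

\bibitem[AV22]{AV22} A.~Appel and B.~Vlaar, Universal $K$-matrices for quantum Kac--Moody algebras, \emph{Represent. Theory} 26 (2022).

\bibitem[AV]{AV} A.~Appel and B.~Vlaar, Trigonometric $K$-matrices for finite-dimensional representations of quantum affine algebras, arXiv:2203.16503.

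\bibitem[BK19]{BK19} M.~Balagovi\'c and S.~Kolb, Universal $K$-matrix for quantum symmetric pairs, \emph{J. Reine Angew. Math.} 747 (2019).

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs, \emph{Ast\'erisque} 402 (2018).

\bibitem[BN04]{BN04} J.~Beck and H.~Nakajima, Crystal bases and two-sided cells of quantum affine algebras, \emph{Duke Math. J.} 123 (2004).

\bibitem[BS]{BS} R.~Biswal and T.~Scrimshaw, Existence of Kirillov--Reshetikhin crystals for multiplicity free nodes, arXiv:1902.00769.

\bibitem[HJ12]{HJ12} D.~Hernandez and M.~Jimbo, Asymptotic representations and Drinfeld rational fractions, \emph{Compos. Math.} 148 (2012).

\bibitem[KKK15]{KKK15} S.-J.~Kang, M.~Kashiwara, and M.~Kim, Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras, II, \emph{Duke Math. J.} 164 (2015).

\bibitem[KKMMNN92]{KKMMNN92} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima, and A.~Nakayashiki, Perfect crystals of quantum affine Lie algebras, \emph{Duke Math. J.} 68 (1992).

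\bibitem[Kas91]{K91} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} 63 (1991).

\bibitem[Kas02]{K02} M.~Kashiwara, On level-zero representations of quantized affine algebras, \emph{Duke Math. J.} 112 (2002).

\bibitem[Kol14]{Kolb14} S.~Kolb, Quantum symmetric Kac--Moody pairs, \emph{Adv. Math.} 267 (2014).

\bibitem[KO19]{KO19} A.~Kuniba and M.~Okado, Set-theoretical solutions to the reflection equation associated to the quantum affine algebra of type $A_{n-1}^{(1)}$, \emph{J. Integrable Syst.} 4 (2019).

\bibitem[KOY05]{KOY05} A.~Kuniba, M.~Okado, and Y.~Yamada, Box-ball system with reflecting end, \emph{J. Nonlinear Math. Phys.} 12 (2005).

\bibitem[KOW]{KOW} H.~Kusano, M.~Okado, and H.~Watanabe, Kirillov--Reshetikhin modules and quantum $K$-matrices, arXiv:2209.10325.

\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

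\bibitem[Lus03]{Lus03} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem[Nao18]{Naoi18} K.~Naoi, Existence of Kirillov--Reshetikhin crystals of type $G_2^{(1)}$ and $D_4^{(3)}$, \emph{J. Algebra} 512 (2018).

\bibitem[NS]{NS} K.~Naoi and T.~Scrimshaw, Existence of Kirillov--Reshetikhin crystals for near adjoint nodes in exceptional types, arXiv:1903.11681.

\bibitem[Oh15]{Oh15} S.-j.~Oh, The denominators of normalized $R$-matrices of types $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $B_n^{(1)}$ and $D_{n+1}^{(2)}$, \emph{Publ. Res. Inst. Math. Sci.} 51 (2015).

\bibitem[OhS19]{OhS19} S.-j.~Oh and T.~Scrimshaw, Categorical relations between Langlands dual quantum affine algebras: exceptional cases, \emph{Comm. Math. Phys.} 368 (2019).

\bibitem[OS08]{OS08} M.~Okado and A.~Schilling, Existence of Kirillov--Reshetikhin crystals for nonexceptional types, \emph{Represent. Theory} 12 (2008).

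\bibitem[WZ23]{WZ23} W.~Wang and W.~Zhang, An intrinsic approach to relative braid group symmetries on $\imath$quantum groups, \emph{Proc. Lond. Math. Soc.} 127 (2023).

\bibitem[Wat]{Wat} H.~Watanabe, Crystal bases of modified $\imath$quantum groups of certain quasi-split types, arXiv:2110.07177.

\end{thebibliography}
\end{document}
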